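\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CX}{\mathcal{C}\!X}
\newcommand{\GX}{\mathcal{G}\!X}
\newcommand{\git}{/\!\!/}
\newcommand{\wN}{\widetilde N}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\title{Chow quotients of $\C^*$-actions on spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the normalized Chow quotient of a smooth projective log homogeneous variety by any $\C^*$-action preserving the boundary has toric singularities, and we give local equations. For equivariant compactifications of reductive groups we show that the quotient is of Fano type. In contrast, we exhibit a smooth spherical variety whose Chow quotient by $\C^*$ is not a Mori dream space.
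\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Since the work of Thaddeus, Morelli and W{\l}odarczyk \cite{Th,Mo,Wl}, birational maps have been studied by realizing them as changes of GIT quotient for a $\C^*$-action. All the GIT quotients of a projective $\C^*$-variety $X$ are dominated by its normalized Chow quotient $\CX$, which therefore resolves the birational maps among them. One would like to know how singular $\CX$ is, and whether its birational geometry is finite in the sense of Mori theory.

Both questions have been answered in two classical situations. If $X$ is toric and $\C^*$ is a subgroup of its torus, then $\CX$ is toric \cite{KSZ}. If $X$ is convex and the action is \emph{equalized} (it has no nontrivial finite stabilizers), then, under a mild condition on the Bia{\l}ynicki-Birula cells, Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite{ORSW} proved that $\CX$ is smooth and provides a strong factorization; see also \cite{Op,MMW}. They asked for a description of the cones of divisors of $\CX$, and the nef cone was computed in \cite{OS} in Picard number one. By the recent preprint \cite{Hom}, however, a convex rationally connected variety is homogeneous. Wonderful varieties and compactifications of groups are in general covered by neither case.

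We treat the toric and the homogeneous cases together, for arbitrary actions, by using logarithmic vector fields. Let $X$ be smooth and let $D\subset X$ be an invariant simple normal crossing divisor, possibly empty. Set $\cE:=T_X(-\log D)$. A fixed point is \emph{inner} if it does not lie in one of the two extremal fixed point components. Our hypothesis is:
\begin{equation}\label{eq:star}\tag{$\star$}
\parbox{0.82\textwidth}{for every inner fixed point $p$, the subspace of $\cE_p$ on which $\C^*$ acts with negative weights lies in the image of $\HH^0(X,\cE)$.}
\end{equation}
It holds for every action preserving $D$ if $(X,D)$ is \emph{log homogeneous}, that is, if $\cE$ is globally generated. Smooth toroidal spherical varieties are log homogeneous \cite{BiBr}; these include the wonderful varieties.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety with a faithful $\C^*$-action and an invariant simple normal crossing divisor $D$ satisfying \eqref{eq:star}. Then $\CX$, and all the partial Chow quotients $\CX_{i,j}$ (see \S\ref{ssec:chow}), have toric singularities. If $D=\emptyset$ they have finite quotient singularities, and if moreover the action is equalized they are smooth.
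\end{theorem}

Here ``toric singularities'' means that every completed local ring is that of a point of a normal toric variety. The proof gives more: the space of broken orbits is, up to a torus factor, locally smooth over an explicit binomial scheme (Proposition \ref{prop:smooth}).

The same computation gives the canonical class of $\CX$, and we use it to study the global geometry. B\"aker, Hausen and Keicher \cite{BHK} asked when the Chow quotient of a Mori dream space is again one. Their reduction to tori of rank one, together with the theorem of Castravet and Tevelev on $\overline M_{0,n}$ \cite{CT}, shows that this fails for some $\C^*$-action on some Mori dream space. We show that both answers occur among spherical varieties.

\begin{theorem}\label{thm:groups}
Let $G$ be a connected reductive group and let $X$ be a normal projective $G\times G$-equivariant compactification of $G$. For every one-parameter subgroup of $G\times G$ acting nontrivially on $X$, the normalized Chow quotient $\CX$ is of Fano type. In particular its Cox ring is finitely generated, and its nef, movable and effective cones are rational polyhedral.
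\end{theorem}

\begin{theorem}\label{thm:wild}
Let $X$ be the blowup of $(\PP^1)^n\times(\PP^1)^n$ along the diagonal, with $\C^*$ acting by scaling on all $2n$ factors. Then $X$ is a smooth log homogeneous spherical variety and, for $n\gg0$, the Cox ring of $\CX$ is not finitely generated.
\end{theorem}

Before the blowup, the Chow quotient in Theorem \ref{thm:wild} is the toric Losev--Manin space.

These results do not settle the strong factorization problem that motivates \cite{ORSW}. It is known in dimension three \cite{TZ}, and for toric varieties if weighted blowups are allowed \cite{AP}; we leave it open in higher dimension.

We use two ideas from elsewhere. The local pieces of the space of broken orbits are open subsets of the interpolation of Drinfeld and Gaitsgory \cite{DG}. Comparing a moduli space with one that only remembers the boundary divisors is a device from logarithmic Gromov--Witten theory \cite{AW}; Chen and Satriano \cite{CS} described toric Chow quotients in that language. We need no results from that theory.

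\subsection*{Outline} Section \ref{sec:prelim} fixes the notation and lists the results that we quote. In Section \ref{sec:broken} we write $\CX$ as a geometric quotient of a space of broken orbits. Theorems \ref{thm:main}, \ref{thm:groups} and \ref{thm:wild} are proved in Sections \ref{sec:main}, \ref{sec:Fano} and \ref{sec:wild}, respectively. Section \ref{sec:final} discusses the hypotheses.

\section{Preliminaries on $\C^*$-actions and their quotients}\label{sec:prelim}

We work over $\C$. In this section $X$ is a normal projective variety of dimension $n$ with a $\C^*$-action. Dividing by a finite kernel does not change the quotients, so we assume that the action is faithful. A function, or a section of a power of $K_X$, has \emph{weight} $m$ if pulling it back by $t\in\C^*$ multiplies it by $t^m$.

\subsection{Geometric quotients}
Fix a linearized ample line bundle. Grouping the fixed point components according to their critical values, we get closed sets $Y_0,\dots,Y_r$. For $x\in X$ define $i_\pm(x)$ by
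\[\lim_{t\to0}tx\in Y_{i_-(x)},\qquad \lim_{t\to\infty}tx\in Y_{i_+(x)}.\]
We number the critical values monotonically, so that $i_-(x)<i_+(x)$ if $x$ is not fixed. The inner fixed points are those of $Y_1,\dots,Y_{r-1}$. The semistable sets that we need are
\[X_i:=\{i_-\le i<i_+\}\quad(0\le i<r),\qquad W_i:=\{i_-\le i\le i_+\}\quad(0<i<r).\]
The action on $X_i$ is proper, and we denote its projective geometric quotient by $\GX_i$. Setting $W_i^+:=\{i_-=i\}$ and $W_i^-:=\{i_+=i\}$, we have
\[X_{i-1}=W_i\setminus W_i^+,\qquad X_i=W_i\setminus W_i^-.\]

\subsection{Chow quotients}\label{ssec:chow}
The \emph{normalized Chow quotient} $\CX$ is the normalization of the closure, in the Chow variety of $X$, of the set of closures of general orbits. For $0\le i<j\le r$, let $\CX_{i,j}$ be the normalization of the closure of the set of general orbits in $\GX_i\times\dots\times\GX_{j-1}$. The normalized Chow quotient coincides with the normalized limit quotient \cite[Section 2]{BHK}, so
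\[\CX=\CX_{0,r}.\]
An equivariant birational morphism $X'\to X$ induces a birational morphism $\CX'\to\CX$, by pushforward of cycles.

\subsection{Adapted coordinates}\label{ssec:coord}
Suppose that $X$ is smooth and that $D=D_1+\dots+D_q$ is an invariant simple normal crossing divisor. Let $p\in Y_i$ be an inner fixed point. By Luna's theorem \cite{Lu}, $p$ has an affine neighborhood $U\subset W_i$, saturated for the quotient map, with semi-invariant \'etale coordinates $(u,w,v)$ centered at $p$, such that $U\to\A^n$ is the base change of an \'etale map $U\git\C^*\to\A^n\git\C^*$. The $u_k$ have weights $a_k>0$, the $w_k$ have weight $0$, and the $v_k$ have weights $-b_k<0$.

We may assume that every $D_\alpha$ meeting $U$ is cut out by one of the coordinates. We call the other coordinates \emph{free}. A frame of $\cE$ on $U$ is given by $\partial/\partial y$ for $y$ free, and $y\,\partial/\partial y$ for $y$ not free. We set
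\[t_+(p):=\sum_{u_k\text{ free}}a_k,\qquad t_-(p):=\sum_{v_k\text{ free}}b_k.\]
These are the sums of the absolute values of the positive and of the negative weights on $\cE_p$. In particular they are constant along each fixed point component.

\begin{example}\label{ex:schubert}
Let $X\subset G/P$ be a smooth $B$-stable Schubert variety. Choose $\C^*\subset B$ so that the negative weight spaces of $\operatorname{Lie}G$ lie in $\operatorname{Lie}B$. The corresponding vector fields are tangent to $X$ and span the negative part of $T_p(G/P)$ at every fixed point $p$. Hence \eqref{eq:star} holds with $D=\emptyset$, although $X$ need not be convex.
\end{example}

\subsection{Varieties of Fano type}\label{ssec:FT}
A normal projective variety $V$ is \emph{of Fano type} if there is an effective $\Q$-divisor $\Delta$ such that $(V,\Delta)$ is klt and $-(K_V+\Delta)$ is ample. It is equivalent to require that $-(K_V+\Delta)$ be nef and big. If $V$ is of Fano type, then:
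\begin{itemize}
\item[(F1)] a small $\Q$-factorialization of $V$ is a Mori dream space \cite[Corollary 1.3.2]{BCHM};
\item[(F2)] every normal projective image of $V$ is of Fano type \cite{FG};
\item[(F3)] the GIT quotients of $V$ by a reductive group, with respect to ample linearized line bundles, are of Fano type \cite{BGLM}.
\end{itemize}

\section{Broken orbits}\label{sec:broken}

In this section $X$ is smooth. For $0<i<r$ we define
\[\Gamma_i:=\overline{\{(\varepsilon,x,\varepsilon x)\mid \varepsilon\in\C^*,\ x\in X_i\cap X_{i-1}\}}\ \subset\ \A^1\times X_i\times X_{i-1},\]
and we write its points as $(\varepsilon,x,x')$.

\begin{lemma}\label{lem:gamma}
The variety $\Gamma_i$ is smooth, and it is finite over $X_i\times X_{i-1}$. Its points with $\varepsilon=0$ are those for which $\lim_{t\to0}tx$ and $\lim_{t\to\infty}tx'$ are the same point $p\in Y_i$. Near such a point the functions $\varepsilon$, $u(x)$, $w(x)$, $v(x')$ are \'etale coordinates, and
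\begin{equation}\label{eq:gamma}
u_k(x')=\varepsilon^{a_k}u_k(x),\qquad w_k(x')=w_k(x),\qquad v_k(x)=\varepsilon^{b_k}v_k(x').
\end{equation}
\end{lemma}

\begin{proof}
Consider the closure of the graph of the action in $\A^1\times W_i\times W_i$. At each of its points, $x$ and $x'$ lie in the same fiber of $W_i\to W_i\git\C^*$. The action is proper on the union of the fibers without fixed points. So, if $\varepsilon=0$, this fiber contains a fixed point $p$.

Closures commute with \'etale base change. By \S\ref{ssec:coord} we may therefore compute in $\A^n$, where the closure is the smooth variety defined by \eqref{eq:gamma}. For $\varepsilon=0$ these equations say that $x\in W_i^+$ and $x'\in W_i^-$ have the same limit.

Exchanging $x$ and $x'$, we see that a point of the closure of $\Gamma_i$ in $\PP^1\times X_i\times X_{i-1}$ with $\varepsilon=\infty$ would have $x'\in W_i^+$. This is impossible, since $x'\in X_{i-1}$. Hence $\Gamma_i\to X_i\times X_{i-1}$ is proper and affine, thus finite.
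\end{proof}

The \emph{space of broken orbits} is the scheme
\[N:=\Gamma_1\times_{X_1}\Gamma_2\times_{X_2}\dots\times_{X_{r-2}}\Gamma_{r-1},\]
with $N:=X_0$ if $r=1$. Its points are the tuples $(x_0,\dots,x_{r-1},\varepsilon_1,\dots,\varepsilon_{r-1})$ such that $(\varepsilon_i,x_i,x_{i-1})\in\Gamma_i$ for every $i$. The torus $H:=(\C^*)^r$ acts on $N$ by
\[x_i\mapsto h_ix_i,\qquad \varepsilon_i\mapsto h_{i-1}h_i^{-1}\varepsilon_i.\]
The coordinates $(x_0,\varepsilon)$ identify the open set $\{\prod\varepsilon_i\neq0\}$ with $(\bigcap X_i)\times(\C^*)^{r-1}$. We denote by $\wN$ the normalization of its closure in $N$.

\begin{proposition}\label{prop:quot}
The action of $H$ on $\wN$ is proper, with geometric quotient $\CX$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:gamma}, the map $\wN\to\prod X_i$ is finite and $H$-equivariant. So the action is proper, and it has a normal geometric quotient, finite over $\prod\GX_i$. This quotient contains $(\bigcap X_i)/\C^*$ as a dense open set, hence it is $\CX_{0,r}$.
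\end{proof}

\section{Proof of the main statement}\label{sec:main}

Throughout this section $(X,D)$ satisfies the hypotheses of Theorem \ref{thm:main}.

\subsection{The binomial model}
Let $\widehat X\to X$ be the $(\C^*)^q$-torsor associated with the line bundles $\cO(-D_\alpha)$. The inclusions $\cO(-D_\alpha)\subset\cO$ define a map $s:\widehat X\to\A^q$. Local equations $f_\alpha$ of the $D_\alpha$ give fiber coordinates $c_\alpha\in\C^*$, in which $s_\alpha=c_\alpha f_\alpha$. So $s$ is smooth.

Every local section $\xi$ of $\cE$ has a unique lift
\[\widehat\xi=\xi-\sum_\alpha\frac{\xi(f_\alpha)}{f_\alpha}\,c_\alpha\frac{\partial}{\partial c_\alpha}\]
that annihilates all the $s_\alpha$. This identifies the relative tangent bundle of $s$ with the pullback of $\cE$. The $\C^*$-action lifts to $\widehat X$, commutes with $(\C^*)^q$, and leaves $s$ invariant.

Fix a point $z\in N$. All the constructions below take place over neighborhoods of $z$ and of its images in the $\Gamma_i$. We define integers $m_{i\alpha}$ and $t_i$, and a torsor $\widehat\Gamma_i\subset\A^1\times\widehat X\times\widehat X$ over $\Gamma_i$, as follows.
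\begin{itemize}
\item If $\varepsilon_i(z)\neq0$, set $m_{i\alpha}:=0$, $t_i:=0$ and $\widehat\Gamma_i:=\{(\varepsilon,\widehat x,\varepsilon\widehat x)\}$.
\item If $\varepsilon_i(z)=0$, let $p_i$ be the fixed point given by Lemma \ref{lem:gamma}, and choose adapted coordinates at $p_i$. Let $f_\alpha$ be the coordinate defining $D_\alpha$, or $f_\alpha=1$ if $p_i\notin D_\alpha$. Let $m_{i\alpha}$ be the weight of $f_\alpha$ and let $t_i:=t_+(p_i)$. In the trivialization of $\widehat X$ given by the $f_\alpha$, set
\[\widehat\Gamma_i:=\{(\varepsilon,(x,c),(x',c))\mid(\varepsilon,x,x')\in\Gamma_i,\ c\in(\C^*)^q\}.\]
\end{itemize}
We write the points of $\widehat\Gamma_i$ as $(\varepsilon,\widehat x,\widehat x')$. For a fixed $\varepsilon\neq0$, the map $\widehat x\mapsto\widehat x'$ is the action of $\varepsilon$ followed by that of a constant element of $(\C^*)^q$.

Write $m^\pm:=\max(\pm m,0)$, and let $Z_i\simeq\A^{1+q}$ be the variety of triples $(\varepsilon,s,s')\in\A^1\times\A^q\times\A^q$ such that
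\[\varepsilon^{m_{i\alpha}^-}s'_\alpha=\varepsilon^{m_{i\alpha}^+}s_\alpha\qquad\text{for every }\alpha.\]
By \eqref{eq:gamma}, the functions $(\varepsilon,s(\widehat x),s(\widehat x'))$ define a map $\widehat\Gamma_i\to Z_i$. This map is smooth. Indeed, if $\varepsilon_i(z)=0$ its components are $\varepsilon$ and, for each $\alpha$, the product of $c_\alpha$ with $1$ or with a coordinate of $\Gamma_i$.

Let $T_i$ be the relative tangent bundle of $\widehat\Gamma_i\to Z_i$. The two projections to $\widehat X$ give maps
\[d_i:T_i\to x^*\cE,\qquad d_i':T_i\to x'^*\cE.\]
They are isomorphisms if $\varepsilon_i(z)\neq0$. Otherwise \eqref{eq:gamma} shows that, in the frames given by the coordinates, they are diagonal:
\begin{equation}\label{eq:diag}
\begin{array}{l}
d_i\text{ has entries }\varepsilon^{b_k}\text{ at the free }v_k,\text{ and }1\text{ elsewhere};\\[2pt]
d'_i\text{ has entries }\varepsilon^{a_k}\text{ at the free }u_k,\text{ and }1\text{ elsewhere}.
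\end{array}
\end{equation}

Finally we take fiber products:
\[\Phi:\ \widehat N:=\widehat\Gamma_1\times_{\widehat X}\dots\times_{\widehat X}\widehat\Gamma_{r-1}\ \longrightarrow\ Z:=Z_1\times_{\A^q}\dots\times_{\A^q}Z_{r-1}.\]
For $r=1$ this is the map $s$. Near $z$ we have $\widehat N\simeq N\times(\C^*)^q$. The scheme $Z$ has coordinates $\varepsilon_1,\dots,\varepsilon_{r-1}$ and $s_{i\alpha}$, $0\le i<r$, and equations
\begin{equation}\label{eq:Z}
\varepsilon_i^{m_{i\alpha}^-}s_{i-1,\alpha}=\varepsilon_i^{m_{i\alpha}^+}s_{i\alpha}.
\end{equation}

\begin{proposition}\label{prop:smooth}
The morphism $\Phi$ is smooth over a neighborhood of $z$. If $\theta$ is a generator of $K_X+D$ at $x_0(z)$, then $(\prod\varepsilon_i^{-t_i})\,x_0^*\theta$ defines a generator of the relative canonical bundle of $\Phi$.
\end{proposition}

\begin{proof}
The scheme $Z\times_{\prod Z_i}\prod\widehat\Gamma_i$ is smooth over $Z$. For $1\le i\le r-2$ it has two maps to $\widehat X$, namely $\widehat x$ on $\widehat\Gamma_i$ and $\widehat x'$ on $\widehat\Gamma_{i+1}$, which have the same composition with $s$. The subscheme $\widehat N$ is the locus where these pairs of maps agree, so it is locally defined by $n(r-2)$ equations. Their relative differential is
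\[\delta:\bigoplus_{i=1}^{r-1}T_i\longrightarrow\bigoplus_{i=1}^{r-2}\cE_{x_i},\qquad \delta(\tau)_i=d_i(\tau_i)-d'_{i+1}(\tau_{i+1}).\]
To prove smoothness we must show that $\delta$ is surjective at the points over $z$.

Let $\xi\in\HH^0(X,\cE)$ satisfy $t_*\xi=t^{-b}\xi$ with $b>0$. The vector field $(0,\varepsilon^b\widehat\xi,\widehat\xi)$ on $\A^1\times\widehat X\times\widehat X$ is tangent to $\widehat\Gamma_j$ where $\varepsilon\ne0$, hence everywhere. It annihilates $\varepsilon$, $s$ and $s'$, so it is a section $\xi_j$ of $T_j$, with
\[d_j(\xi_j)=\varepsilon_j^b\,\xi(x_j),\qquad d'_j(\xi_j)=\xi(x_{j-1}).\]
Given $i$, set $\tau_j:=0$ for $j\le i$ and $\tau_j:=-(\varepsilon_{i+1}\cdots\varepsilon_{j-1})^b\,\xi_j$ for $j>i$. Then $\delta(\tau)$ has $i$-th component $\xi(x_i)$, and all its other components vanish.

We now show by induction on $i$ that the image of $\delta$ contains the summand $\cE_{x_i}$. The space $\delta(T_i)$ only involves the summands $i-1$ and $i$, so by induction the image contains $d_i(T_i)$. If $\varepsilon_i(z)\ne0$ this is all of $\cE_{x_i}$.

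If $\varepsilon_i(z)=0$, then by \eqref{eq:diag} the space $d_i(T_i)$ is spanned by the members of the frame other than the $\partial/\partial v_k$ with $v_k$ free. By \eqref{eq:star}, each missing member is the value at $p_i$ of a global eigenvector $\xi$ as above. Replace the missing members by these global sections. The determinant of the resulting $n$ sections is a semi-invariant function that does not vanish at $p_i$. Since $p_i$ lies in the closure of the orbit of $x_i$, it does not vanish at $x_i$. This completes the induction.

The relative tangent bundle of $\Phi$ is $\ker\delta$, and it maps to $x_0^*\cE$ by $d_1'$. The map
\[(d_1',\delta):\bigoplus_{i=1}^{r-1}T_i\longrightarrow\bigoplus_{i=0}^{r-2}x_i^*\cE\]
is block triangular, with diagonal blocks $\pm d_i'$. By \eqref{eq:diag} its determinant is a unit times $\prod\varepsilon_i^{t_i}$. As $\delta$ is surjective, the same is true of the determinant of $\ker\delta\to x_0^*\cE$. In other words, $x_0^*\theta$ is $\prod\varepsilon_i^{t_i}$ times a generator of the relative canonical bundle.
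\end{proof}

Let $Z^\circ\subset Z$ be the open set where no coordinate vanishes. It is a torus, with coordinates $\varepsilon_i$ and $s_{0\alpha}$. The normalization $\widetilde Z$ of its closure is the affine toric variety of the cone
\[\{(e_i,\beta_{i\alpha})\mid e_i\ge0,\ \ \beta_{i\alpha}\ge0,\ \ \beta_{i-1,\alpha}=\beta_{i\alpha}+m_{i\alpha}e_i\}.\]
Let $\partial\subset\wN$ be the reduced divisor where $\prod\varepsilon_i=0$ or $x_0\in D$.

\begin{corollary}\label{cor:toroidal}
Over a neighborhood of $z$ there is a smooth morphism $\wN\times(\C^*)^q\to\widetilde Z$, for which $\partial\times(\C^*)^q$ is the preimage of the toric boundary. Over this neighborhood, the divisor on $\wN$ of the form
\[\eta:=\Big(\prod_i\varepsilon_i^{-t_i}\Big)\,x_0^*\theta\wedge\frac{d\varepsilon_1}{\varepsilon_1}\wedge\dots\wedge\frac{d\varepsilon_{r-1}}{\varepsilon_{r-1}}\]
is $-\partial$.
\end{corollary}

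\begin{proof}
The open set $\Phi^{-1}(Z^\circ)$ is defined by $\prod\varepsilon_i\ne0$ and $x_0\notin D$. Closures and normalizations commute with smooth base change, which gives the first claim.

The form $\bigwedge d\varepsilon_i/\varepsilon_i\wedge\bigwedge ds_{0\alpha}/s_{0\alpha}$ on $\widetilde Z$ has simple poles along the boundary, and no other zeros or poles. Its product with the generator of Proposition \ref{prop:smooth} is $\pm\eta\wedge\bigwedge dc_\alpha/c_\alpha$, where the $c_\alpha$ are fiber coordinates of $\widehat X$ at $x_0$. The second claim follows.
\end{proof}

\subsection{Passing to the quotient}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:quot}, $\CX$ is the quotient of $V:=\wN\times(\C^*)^q$ by the proper action of the torus $H':=H\times(\C^*)^q$. By Corollary \ref{cor:toroidal}, $V$ is Zariski locally smooth over a toric variety, and its boundary is $H'$-invariant.

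Let $y\in V$, let $F\subset H'$ be its finite stabilizer, and let $P$ be the monoid of germs at $y$ of effective Cartier divisors supported on the boundary. By \cite[Theorem 3.2]{Ka},
\[\widehat\cO_{V,y}\simeq\C[[P]][[y_1,\dots,y_l]]\]
for any multiplicative choice of equations of the elements of $P$, and any functions $y_k$ that restrict to coordinates centered at $y$ on the boundary stratum through $y$.

Since $H'$ is connected, it preserves every component of the boundary, so $F$ acts trivially on $P$. We may therefore choose the equations (first on a basis of the group generated by $P$) and the $y_k$ to be eigenvectors of $F$. The orbit $H'y$ lies in the stratum and is fixed pointwise by $F$. So we may also assume that $y_1,\dots,y_{r+q}$ are $F$-invariant and restrict to coordinates on this orbit.

Then $S:=\{y_1=\dots=y_{r+q}=0\}$ is an $F$-stable slice for the action, and the analytic germ of $\CX$ at the image of $y$ is $S/F$. Its completed local ring is
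\[\C[[P\oplus\mathbb N^{\,l-r-q}]]^F.\]
As $F$ acts on monomials by characters, this is the completed algebra of a finitely generated saturated monoid. Hence $\CX$ has toric singularities.

If $D=\emptyset$, then $Z=\A^{r-1}$ and $N=\wN$ is smooth. If moreover the action is equalized, then $H$ acts freely. For $\CX_{i,j}$ the same arguments apply, using only $X_i,\dots,X_{j-1}$ and $\Gamma_{i+1},\dots,\Gamma_{j-1}$.
\end{proof}

\section{Chow quotients of Fano type}\label{sec:Fano}

\subsection{A criterion}

\begin{proposition}\label{prop:criterion}
In the situation of Theorem \ref{thm:main}, assume that $X$ is of Fano type, and that there is an integer $\kappa$ such that:
\begin{itemize}
\item[(a)] $t_+(p)+t_-(p)=\kappa$ for every inner fixed point $p$;
\item[(b)] there are nonzero sections $\sigma_\pm$ of $-(K_X+D)$, of weights $\pm\kappa$ and with divisors $\Theta_\pm$, such that $\big(X,D+\frac12(\Theta_++\Theta_-)\big)$ is log canonical.
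\end{itemize}
Then $\CX$ is of Fano type.
\end{proposition}

\begin{proof}
We construct a log canonical Calabi--Yau pair on $\GX_0$ for which all the exceptional divisors of $\CX\to\GX_0$ have log discrepancy zero.

\smallskip
\noindent\emph{Step 1: the pair on $\GX_0$.} The rational bicanonical form $\omega:=(\sigma_+\sigma_-)^{-1}$ is invariant. So we can write $\omega=\omega_0\wedge(dh/h)^{\otimes2}$, where $h$ is a rational function of weight one and $\omega_0$ is a rational bicanonical form on $\GX_0$. Set $\Delta_0:=-\frac12\Div\omega_0$. Then $K_{\GX_0}+\Delta_0\sim_\Q0$, and the log discrepancy of a prime divisor $E$ over $\GX_0$ is $a(E)=1+\frac12\ord_E\omega_0$.

Suppose that a torus acts properly and faithfully on a normal variety $V$, with geometric quotient birational to $\GX_0$. Let $\Omega:=\omega_0\wedge(\bigwedge dh_k/h_k)^{\otimes2}$, where the $h_k$ are semi-invariant rational functions whose characters form a basis. Let $\widehat E\subset V$ be an invariant prime divisor, with image $E$ and generic stabilizer of order $e$. On a slice at a general point of $\widehat E$, the quotient map is a cyclic cover ramified to order $e$ along $\widehat E$. Hence
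\begin{equation}\label{eq:ram}
1+\tfrac12\ord_{\widehat E}\Omega=e\,a(E).
\end{equation}

Apply this to the normalization of $X_0\times_{\GX_0}Q$, where $Q\to\GX_0$ is any projective birational morphism from a normal variety. By (b) we get $a(E)\ge0$ for every $E$, and $a(E)\le1$ if $E\subset\GX_0$. So $\Delta_0$ is effective and $(\GX_0,\Delta_0)$ is log canonical.

\smallskip
\noindent\emph{Step 2: the exceptional divisors.} Let $E\subset\CX$ be exceptional over $\GX_0$, and let $\widehat E\subset\wN$ be its preimage. Since $\CX\to\GX_0$ is an isomorphism on $(\bigcap X_i)/\C^*$, we have $\widehat E\subset\{\prod\varepsilon_i=0\}\subset\partial$. Choose $z\in N$ in the image of $\widehat E$, and use the notation of Section \ref{sec:main}.

Suppose that $\varepsilon_i(z)=0$. The generator of $K_X+D$ given by the adapted coordinates at $p_i$ has weight $t_+(p_i)-t_-(p_i)$. By (a) and (b), the corresponding equation $f$ of $\Theta_+$ has weight
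\[\kappa+t_+(p_i)-t_-(p_i)=2t_i,\]
so that $f(x_{i-1})=\varepsilon_i^{2t_i}f(x_i)$. If $\varepsilon_i(z)\ne0$, then $x_{i-1}^*\Theta_+=x_i^*\Theta_+$ near $z$, by invariance. Adding over all $i$, we get an equality of divisors on $\wN$, over a neighborhood of $z$:
\begin{equation}\label{eq:theta}
x_0^*\Theta_+=\sum_i2t_i\Div(\varepsilon_i)+x_{r-1}^*\Theta_+.
\end{equation}

Write $\sigma_\pm=f_\pm\theta^{-1}$ near $x_0(z)$. On $V=\wN$ the form $\Omega$ of Step 1 is
\[\Omega=x_0^*\omega\wedge\Big(\bigwedge\frac{d\varepsilon_i}{\varepsilon_i}\Big)^{\otimes2}=\frac{\prod\varepsilon_i^{2t_i}}{f_+(x_0)f_-(x_0)}\ \eta^{\otimes2}.\]
By \eqref{eq:theta} the fraction is the inverse of a regular function, and by Corollary \ref{cor:toroidal} the form $\eta$ has a simple pole along $\widehat E$. So $\ord_{\widehat E}\Omega\le-2$, and \eqref{eq:ram} gives $a(E)\le0$. By Step 1, $a(E)=0$.

\smallskip
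\noindent\emph{Step 3: conclusion.} By (F3) there is an effective $\Delta_1$ such that $(\GX_0,\Delta_1)$ is klt and $-(K_{\GX_0}+\Delta_1)$ is ample. For a rational number $0<\lambda<1$, the divisor $\Delta_\lambda:=(1-\lambda)\Delta_0+\lambda\Delta_1$ has the same properties. If $\lambda$ is small then, by Step 2, the finitely many exceptional divisors of $\CX\to\GX_0$ have log discrepancy smaller than one for $\Delta_\lambda$. The crepant pullback of $(\GX_0,\Delta_\lambda)$ to $\CX$ is then a klt pair with effective boundary, whose log anticanonical divisor is nef and big.
\end{proof}

\subsection{The case of reductive groups}
Let $\mathbf G:=G\times G$. We use the following standard facts; see \cite[Section 6.2]{BK}, \cite{BiBr} and \cite[Appendix]{Br}. Every projective equivariant compactification of $G$ is dominated by a smooth projective toroidal one. If $X$ is smooth, projective and toroidal, and $D:=X\setminus G$, then:
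\begin{itemize}
\item[(G1)] $X$ is $\mathbf G$-spherical, $D$ has simple normal crossings, and $\cE$ is globally generated;
\item[(G2)] each closed orbit is a stratum of $D$, isomorphic to the complete flag variety of $\mathbf G$;
\item[(G3)] every point fixed by a maximal torus of $\mathbf G$ lies in a closed orbit.
\end{itemize}
We also use the following fact. Let $\partial^+$ and $\partial^-$ be the sums of the Schubert divisors of two opposite Borel subgroups on a complete flag variety $O$. Then $(O,\partial^++\partial^-)$ is log canonical. This follows from the compatible Frobenius splitting of \cite[Theorem 2.3.1]{BK} and from \cite{HW}; see also \cite{KS}.

\begin{proof}[Proof of Theorem \ref{thm:groups}]
By (F2) we may replace $X$ with any compactification that dominates it. Embed $G$ as a closed orbit in a $\mathbf G$-module $\A^k\subset\PP^k$. We may assume that $X$ is smooth and toroidal, and that it dominates the closure of $G$ in $\PP^k$. Condition \eqref{eq:star} holds by (G1), and $L:=-(K_X+D)$ is globally generated.

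The pullback $A$ of the hyperplane at infinity is nef and big, with support $D$. Let $M\in|2L|$ be general. For a small rational $\lambda>0$ the pair $(X,D-\lambda A+\frac12M)$ is klt, and its log anticanonical class is $\lambda A$. So $X$ is of Fano type.

Choose a maximal torus $\mathbf T\subset\mathbf G$ containing the one-parameter subgroup, and a system of positive roots whose restrictions to $\C^*$ have nonnegative weights. Let $\kappa$ be the sum of these weights.

We check (a). Every fixed point component of $\C^*$ is complete and $\mathbf T$-stable, so it contains a $\mathbf T$-fixed point $p$. By (G3), $p$ lies in a closed orbit $O$. The nonzero $\mathbf T$-weights of $\cE_p$ are those of $T_pO$, and they consist of one root from each pair of opposite roots. Hence $t_+(p)+t_-(p)=\kappa$.

We check (b). For every closed orbit $O$, taking residues gives an equivariant isomorphism $L_{|O}\simeq-K_O$. The restriction map $\HH^0(X,L)\to\HH^0(O,-K_O)$ is nonzero. Its target is the irreducible module $R$ whose highest weight is the sum of the positive roots. Since $X$ is spherical, $\HH^0(X,L)$ is multiplicity free. So it contains a unique copy of $R$, and this copy restricts isomorphically to every closed orbit.

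Let $\sigma_\pm\in R$ be its highest and lowest weight vectors, named so that they have weights $\pm\kappa$. On each $O$ their divisors are $2\partial^+$ and $2\partial^-$, in some order. Apply inversion of adjunction \cite{Kw} successively to the components of $D$ containing $O$. It shows that $\big(X,D+\frac12(\Theta_++\Theta_-)\big)$ is log canonical near $O$. The locus where this pair is not log canonical is closed and $\mathbf T$-stable. By (G3) it contains no $\mathbf T$-fixed point, so it is empty.

Proposition \ref{prop:criterion} now shows that $\CX$ is of Fano type. The last assertion of the theorem follows from (F1).
\end{proof}

\section{A Chow quotient that is not a Mori dream space}\label{sec:wild}

Let $X$ be as in Theorem \ref{thm:wild}. The surface $\PP^1\times\PP^1$ is spherical under $\operatorname{SL}_2$, and log homogeneous with the diagonal as boundary. The variety $X$ is the blowup of its $n$-th power along a boundary stratum, so it is spherical under $(\operatorname{SL}_2)^n$ and log homogeneous.

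We compare $\CX$ with the blowup $S_n$ of $\PP^n\supset\A^n$ at the $2^n$ vertices of the cube $\{0,1\}^n$. Recall that if a Cox ring is finitely generated, then so is the ring of sections of any finitely generated group of Weil divisors.

\begin{lemma}\label{lem:cube}
Let $n\ge2$. If the Cox ring of $\CX$ is finitely generated, then so is that of $S_n$.
\end{lemma}

\begin{proof}
Let $(y_k,y'_k)$, $1\le k\le n$, be the standard coordinates on $(\PP^1\times\PP^1)^n$, and set
\[\zeta_k:=\frac{y_k}{y_k-y'_k}.\]
The torus $T=(\C^*)^n$, whose $k$-th factor scales $y_k$ and $y_k'$, contains our $\C^*$ and acts on $\CX$. Its field of invariants is $\C(\zeta_1,\dots,\zeta_n)$. So the $\zeta_k$ define a dominant $T$-invariant rational map $g:\CX\dashrightarrow S_n$.

We claim that every prime divisor of $S_n$ is dominated by a prime divisor of $\CX$. An invariant prime divisor of $X$ that is not fixed pointwise gives a divisor on some $\GX_i$, hence on $\CX$. The prime divisors of $S_n$ are of three kinds.

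\begin{enumerate}
\item A divisor coming from $\A^n$ is dominated by a component of its preimage under the flat surjective map $\zeta:\prod_k\{y_k\ne y'_k\}\to\A^n$. This component is invariant, and it is not fixed pointwise, since this open set has only finitely many fixed points.
\item The hyperplane at infinity is dominated by the exceptional divisor of $X$, since the functions $1/\zeta_k$ are equations of the diagonal at its general point. This divisor is invariant and not fixed pointwise.
\item Let $c\in\{0,1\}^n$. Let $p_c$ be the fixed point with $(y_k,y'_k)=(0,\infty)$ if $c_k=0$, and $(y_k,y_k')=(\infty,0)$ if $c_k=1$. At $p_c$ we have coordinates $u_k$, $v_k$ of weights $1$ and $-1$, namely $(y_k,1/y'_k)$ in the first case and $(y'_k,1/y_k)$ in the second. In these coordinates
\[\zeta_k-c_k=\pm\frac{u_kv_k}{1-u_kv_k}.\]
If $p_c\in Y_i$, the component of $\{\varepsilon=0\}\subset\Gamma_i$ over $p_c$ gives a prime divisor on $\CX_{i-1,i+1}$, hence on $\CX$. By \eqref{eq:gamma}, along this component $\zeta_k-c_k$ is a unit times $\varepsilon\,u_k(x)v_k(x')$, and the unit restricts to $\pm1$. So the component dominates the exceptional divisor of $S_n$ over $c$.
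\end{enumerate}

This proves the claim. As $g$ is defined in codimension one, every divisor $A$ on $S_n$ has a $T$-invariant pullback $g^*A$, a Weil divisor on $\CX$. By the claim, $g^*A$ is effective if and only if $A$ is. Applying this to $\Div(f)+A$ for $f\in\C(\zeta_1,\dots,\zeta_n)$, we get
\[\HH^0(\CX,g^*A)^T=\HH^0(S_n,A).\]
So the Cox ring of $S_n$ is the ring of $T$-invariants of a ring of sections on $\CX$. The invariants of a torus in a finitely generated algebra are finitely generated, and the lemma follows.
\end{proof}

The next lemma uses the fact that rational configurations are projections of configurations of $0/1$-vectors; compare \cite{Ku}.

\begin{lemma}\label{lem:universal}
Let $p_1,\dots,p_l\in\PP^d(\Q)$ be distinct points, with $d\ge2$. For $n\gg0$, the Cox ring of the blowup of $\PP^d$ at these points is the ring of sections of a group of divisors on $S_n$.
\end{lemma}

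\begin{proof}
Represent the $p_j$ by integer vectors with entries of absolute value at most $M$. For $n\ge2M(d+1)$, choose a linear map $\varphi:\C^n\to\C^{d+1}$ with the following property. For each standard basis vector $e$ of $\C^{d+1}$, exactly $M$ standard basis vectors of $\C^n$ map to $e$, and exactly $M$ map to $-e$; all the remaining ones map to zero.

Then each $p_j$ is the image of a vertex $c_j$ of the cube. Moreover $\ker\varphi$ is spanned by the set $C$ of vertices that it contains. Indeed, it is spanned by basis vectors with image zero and by sums of two basis vectors with opposite images. Note that $0\in C$.

Let $A$ be the hyperplane at infinity and let $E_c$ be the exceptional divisor over $c$. The sections of
\[m\Big(A-\sum_{c\in C}E_c\Big)-\sum_j\mu_jE_{c_j}\]
are the polynomials of degree at most $m$ with multiplicity at least $m$ at each $c\in C$, and at least $\mu_j$ at $c_j$. The condition at $0$ says that the polynomial is homogeneous of degree $m$. The condition at $c\in C$ then says that it is invariant under translation by $c$. So these sections are the pullbacks by $\varphi$ of the forms of degree $m$ with multiplicity at least $\mu_j$ at $p_j$.
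\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
The cubics through eight general rational points of $\PP^2$ form a pencil with irreducible members, whose ninth base point is also rational. The blowup of the nine points contains infinitely many $(-1)$-curves \cite{Na,To}, so its Cox ring is not finitely generated. By Lemma \ref{lem:universal} the same holds for $S_n$ when $n\gg0$, and by Lemma \ref{lem:cube} it holds for $\CX$.
\end{proof}

\section{Final remarks}\label{sec:final}

\begin{remark}
Proposition \ref{prop:smooth} also tells us which broken orbits are limits of general orbits. Under \eqref{eq:star}, a point $z\in N$ is such a limit if and only if its image in the scheme \eqref{eq:Z} lies in the closure of the torus $Z^\circ$. If $D=\emptyset$, as in Example \ref{ex:schubert}, this always holds.
\end{remark}

\begin{remark}
The Chow quotient of Theorem \ref{thm:wild} has toric singularities, by Theorem \ref{thm:main}. Hypothesis (a) of Proposition \ref{prop:criterion} fails for it: $t_++t_-$ equals $2n$ at the points $p_c$, which lie in the open orbit, and $n$ at the fixed points in the closed orbits.

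Property (G3) holds more generally for spherical varieties of minimal rank \cite{Re}. We do not know whether Theorem \ref{thm:groups} extends to all of them. When the closed orbits are partial flag varieties, the number $t_++t_-$ need not be constant, and our argument does not apply.
\end{remark}

\end{document}
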